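# Families of 2-cycles on cubic fivefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Fu and Tian, the Abel–Jacobi map identifies the homologically trivial 2-cycles of a smooth complex cubic fivefold with the points of its intermediate Jacobian. We show that, for a very general cubic fivefold, no odd multiple of the inverse map comes from an algebraic family of cycles, while 24 times the inverse always does. In particular the Abel–Jacobi isomorphism does not persist over function fields.

## 1. Introduction

Let $X\subset\mathbb P^6_{\mathbb C}$ be a smooth cubic hypersurface, $h$ its hyperplane class and $J=J^5(X)$ its intermediate Jacobian. This is a principally polarized abelian variety of dimension 21. The integral Chow groups of $X$ are known [7]:

- $\mathrm{CH}^i(X)\cong\mathbb Z$ for $i\ne3$;
- $\mathrm{CH}^3(X)/\mathrm{CH}^3(X)_{\hom}\cong\mathbb Z$, generated by a plane;
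- the Abel–Jacobi map $\Phi\colon \mathrm{CH}^3(X)_{\hom}\to J(\mathbb C)$ is bijective.

Each point of $J$ thus determines a unique class of 2-cycles. We ask whether these classes fit into an algebraic family. Say that an integer $N$ is *realized* if there is a cycle $\Gamma\in\mathrm{CH}^3(J\times X)$ with
$$\Phi(\Gamma_t-\Gamma_0)=Nt\qquad\text{for all }t\in J(\mathbb C).$$
The realized integers form an ideal $N(X)\mathbb Z$. A cycle realizing 1 is called a *universal cycle*.

Our main result is the following.

**Theorem 1.** *Let $X$ be a smooth complex cubic fivefold.*

1. *The integer $N(X)$ divides $24$.*
2. *If $X$ is very general, then $N(X)$ is even. In particular $X$ has no universal cycle.*

Part (2) has three immediate consequences for very general $X$.

- The integral Hodge conjecture fails in degree 6 on $J\times X$, for the class in $H^1(J,\mathbb Z)\otimes H^5(X,\mathbb Z)$ representing the identity of $J$.
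- Over $K=\mathbb C(J)$, the map $\mathrm{CH}^3(X_K)_{\hom}\to J(K)$ misses the generic point.
- Suppose a family of 2-cycles over a variety $B$ has dominant Abel–Jacobi map $B\to J$. Then every closed point of the generic fibre has even degree, because a point of degree $N$ realizes $N$ by push-forward.

Universal cycles were introduced and studied in codimension 2 by Voisin [11], [12], [13]. She proved that they exist on stably rational threefolds, and that they do not exist on certain nodal quartic double solids. Her proof of non-existence uses the Artin–Mumford Brauer class. Ours passes to curves on the intermediate Jacobian, and then uses the theorem of Engel, de Gaay Fortman and Schreieder [6] on cubic threefolds.

The passage to the intermediate Jacobian works in every odd dimension and at every prime. Let $V$ be a smooth complex projective variety of dimension $2m+1$ such that:

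- **(a)** $H^*(V,\mathbb Z)$ is torsion-free, and its even part is generated by algebraic classes;
- **(b)** the only odd cohomology is $H^{2m+1}(V,\mathbb Z)$, and it has Hodge level one;
- **(c)** the Hodge group of the intermediate Jacobian $(J,\theta)$ is the full symplectic group.

Realized integers are defined as above, using $\mathrm{CH}^{m+1}(J\times V)$.

**Theorem 2.** *Assume (a), (b), (c), and let $N>0$ be realized. Then there is an integer $M>0$, all of whose prime factors divide $N$, such that*
$$M^k\,\frac{\theta^k}{k!}\in H^{2k}(J,\mathbb Z)$$
*is algebraic for every $k$. In particular, if $V$ has a universal cycle, then $J$ satisfies the integral Hodge conjecture in all degrees.*

**Remark 3.** Fu and Tian ask whether $H^i_{\mathrm{nr}}(X,\mathbb Q/\mathbb Z)$ is universally trivial. This holds for $i\le3$, the case $i=3$ being due to Colliot-Thélène [5]. We do not settle the cases $i\geq 4$, nor the stable rationality of $X$. Theorem 1 is narrower: it shows that the universal form of their main theorem is false, which does not by itself obstruct a decomposition of the diagonal. We also do not determine the exact value of $N(X)$.

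In §2 we study Chern characters on abelian varieties. The two geometric ingredients, a special cubic fivefold and a decomposition of the diagonal, are in §3. Parts (1) and (2) of Theorem 1 are proved in §4 and §5, the latter using Theorem 2. Theorem 2 is proved in §6.

## 2. Chern characters on abelian varieties

### 2.1. Recollections

We write $K_0$ for the Grothendieck ring of algebraic vector bundles on a smooth projective variety, with its operations $\lambda^i$ and $\psi^i$. We use the following standard facts.

- One has $2\lambda^2E=E^2-\psi^2E$, and $E^p-\psi^pE\in pK_0$ for every prime $p$.
- One has $\mathrm{ch}_k(\psi^pE)=p^k\,\mathrm{ch}_k(E)$.
- Suppose the integral cohomology is torsion-free. Then so is topological $K$-theory, the Künneth formula holds for it, and the lowest nonzero component of a Chern character is integral [1].
- For an abelian variety $A$, the Chern character identifies $K^*_{\mathrm{top}}(A)$ with $H^*(A,\mathbb Z)$.

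Let $(A,\theta)$ be principally polarized of dimension $g$, with addition $\mu$. The Poincaré class
$$P_A=\mu^*\theta-\mathrm{pr}_1^*\theta-\mathrm{pr}_2^*\theta\in H^1(A,\mathbb Z)\otimes H^1(A,\mathbb Z)$$
is, up to sign, the polarization form on $H_1(A,\mathbb Z)$. Beauville's formula for the Fourier transform [2] gives
$$\mathrm{pr}_{2*}\bigl(e^{P_A}\cdot\mathrm{pr}_1^*\theta\bigr)=\pm\frac{\theta^{g-1}}{(g-1)!}.\tag{1}$$

The non-algebraicity result we need is the following.

**Theorem 4** (Engel–de Gaay Fortman–Schreieder [6]). *Let $(A,\theta)$ be the intermediate Jacobian of a very general complex cubic threefold. The class of every curve in $A$ is an even multiple of $\theta^4/4!$.*

### 2.2. Divided powers of the polarization

Assume in this subsection that the Hodge group of $A$ is $\mathrm{Sp}_{2g}$. Put $\gamma_k=\theta^k/k!$. These classes are indivisible for $k\le g$, so the ring of integral Hodge classes is $D=\bigoplus_{k=0}^g\mathbb Z\gamma_k$. It contains the subring $\Lambda=\mathrm{ch}(K_0(A))$.

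The next lemma adapts the familiar construction of all divided powers from the $p$-th one in a ring with a Frobenius lift. Here the Frobenius lift is $\psi^p$.

**Lemma 5.** *Let $p$ be a prime. Suppose that $\theta\varphi\in\Lambda$ for some $\varphi\in D$ whose constant term is prime to $p$. Then $\Lambda+pD=D$.*

*Proof.* Let $R$ be the image of $\Lambda$ in $\bar D=D/pD$. The *leading term* of an element is its nonzero component of lowest degree. It suffices to find, for every $k\le g$, an element of $R$ with leading term $\gamma_k$.

If $k=\sum a_ip^i$ with $0\le a_i<p$, then $\prod_i\gamma_{p^i}^{a_i}$ is a unit multiple of $\gamma_k$ in $\bar D$. So it is enough to treat $k=p^i\le g$.

For $k=1$, take the image $v$ of $\theta\varphi$, rescaled.

For $k=p$, start from $e^\theta-1=\gamma_1+\gamma_2+\cdots$, which lies in $R$. For $1\le j<p$, the leading term of $v^j$ is a unit multiple of $\gamma_j$. Hence there are $c_j\in\mathbb F_p$ such that
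$$w=e^\theta-1-\sum_{j=1}^{p-1}c_jv^j$$
has no component below $\gamma_p$. Every $v^j$ lies in $\theta\bar D$, and $\theta\gamma_{p-1}=p\gamma_p=0$ in $\bar D$. So the $v^j$ have no $\gamma_p$-component, and the leading term of $w$ is $\gamma_p$.

Now let $q=p^i\ge p$ with $pq\le g$, and suppose that $\gamma_q$ is the leading term of an element of $R$. Lift it to $x\in\Lambda$ with zero constant term, and write
$$x=x_0+px_1,\qquad x_0=\gamma_q+(\text{higher terms}),\qquad x_0,x_1\in D.$$
The element $y=(x^p-\psi^px)/p$ belongs to $\Lambda$, where $\psi^p$ multiplies $\gamma_k$ by $p^k$.

The coefficient of $\gamma_1$ in $x$ is divisible by $p$, so $\psi^px\in p^2D$. Also $x^p\equiv x_0^p$ modulo $p^2D$. Therefore $y\equiv x_0^p/p$ modulo $pD$. Finally
$$\gamma_q^{\,p}=\frac{(pq)!}{(q!)^p}\,\gamma_{pq},$$
and this coefficient has $p$-adic valuation exactly 1. So the leading term of $y$ in $\bar D$ is a unit multiple of $\gamma_{pq}$, which completes the induction. ∎

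**Corollary 6.** *Suppose that $\theta\varphi\in\Lambda$, where $\varphi\in D$ has constant term $a\neq0$. Then there is an integer $M>0$, all of whose prime factors divide $a$, such that every $M^k\gamma_k$ is algebraic.*

*Proof.* By Lemma 5, the finitely generated group $D/\Lambda$ is $p$-divisible for every $p\nmid a$. It is therefore finite, and its order $M$ involves only primes dividing $a$.

Choose $W\in K_0(A)$ with $\mathrm{ch}(W)=M\theta$. Since $\mathrm{ch}_j(W)=0$ for $j\ge2$, Newton's identities give $c_k(W)=M^k\gamma_k$ in rational cohomology. The equality holds integrally because $H^*(A,\mathbb Z)$ is torsion-free, and $c_k(W)$ is algebraic. ∎

## 3. Preparations for the proof

### 3.1. A cubic fivefold containing cones

Let $Y=\{f=0\}\subset\mathbb P^4$ be a very general cubic threefold, with intermediate Jacobian $(A,\theta_A)$. Consider the smooth cubic fivefold
$$X_0=\{f(x_0,\dots,x_4)+yz(y+z)=0\}\subset\mathbb P^6,$$
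with intermediate Jacobian $(J_0,\theta)$.

The proof below uses a small part of the inductive structure of Shioda and Katsura [10]. The use of the Fourier transform is as in Beckmann and de Gaay Fortman [4].

**Proposition 7.** *There is no odd integer $M$ such that all the classes $M^k\theta^k/k!$ are algebraic on $J_0$.*

*Proof.* The hyperplane sections $C_1=X_0\cap\{y=0\}$ and $C_2=X_0\cap\{z=0\}$ are cones over $Y$. Blowing up their vertices gives $\mathbb P^1$-bundles $p_j\colon\widetilde C_j\to Y$, with maps $q_j\colon\widetilde C_j\to X_0$. Set
$$i_j=q_{j*}p_j^*\colon H^3(Y,\mathbb Z)\to H^5(X_0,\mathbb Z).$$
These are morphisms of Hodge structures of type $(1,1)$, so they define homomorphisms $i_j\colon A\to J_0$.

The two cones meet transversally in $X_0$ along $Y=X_0\cap\{y=z=0\}$, away from their vertices. Both $p_j$ restrict to the identity there. Hence
$$\langle i_1\alpha,i_2\beta\rangle_{X_0}=\langle\alpha,\beta\rangle_Y .$$
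In other words, $(i_1\times i_2)^*P_{J_0}=\pm P_A$.

Call a class *2-locally algebraic* if an odd multiple of it is algebraic. Such classes are stable under products, pull-backs and push-forwards.

Suppose that $M$ exists. Then $e^{\theta}$ and $e^{-\theta}$ are 2-locally algebraic, and so is
$$e^{P_{J_0}}=\mu^*e^\theta\cdot\mathrm{pr}_1^*e^{-\theta}\cdot\mathrm{pr}_2^*e^{-\theta}.$$
Pulling back by $i_1\times(\pm i_2)$ shows that $e^{P_A}$ is 2-locally algebraic. By (1), so is $\theta_A^4/4!$. This contradicts Theorem 4. ∎

### 3.2. Decomposition of the diagonal

Let $X$ again be any smooth cubic fivefold. We use Shen's theorem on universal generation by lines [9]: *for every field $K\supset\mathbb C$, the group $\mathrm{CH}_1(X_K)$ is generated by push-forwards of lines defined over finite extensions of $K$.*

The next lemma is the usual argument with osculating planes; compare [8].

**Lemma 8.** *For every field $K\supset\mathbb C$ and every $z\in\mathrm{CH}_1(X_K)$, one has $12z=4\deg(z)\,h^4$.*

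*Proof.* By Shen's theorem we may assume that $z$ is a line $\ell$ defined over $K$. The planes $P_v$ containing $\ell$ are parametrized by $v\in\mathbb P^4_K$. In coordinates $(s:t:r)$ on $P_v$ with $\ell=\{r=0\}$, the equation of $X$ restricts to
$$r\,q_v(s,t)+r^2\,l_v(s,t)+r^3c(v).$$
The three coefficients of $q_v$ are linear in $v$, and the two coefficients of $l_v$ are quadratic in $v$. By refined intersection theory, their common zero scheme $\Sigma\subset\mathbb P^4_K$ carries a zero-cycle of degree 4.

Let $v$ be a closed point of $\Sigma$. Over $K(v)$ we have $X\cdot P_v=3\ell$ in $\mathrm{CH}_1(X)$. This is clear if $P_v\not\subset X$, and follows from $\mathcal O(X)=\mathcal O(3)$ otherwise. On the other hand $X\cdot P_v=h^4$. Pushing forward to $K$ gives $[K(v):K]\,(3\ell-h^4)=0$. Summing over the zero-cycle gives $4(3\ell-h^4)=0$. ∎

**Corollary 9.** *In $\mathrm{CH}_5(X\times X)$ there is an equality*
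$$24\,\Delta_X=24\,(X\times x)+E\times h^4+Z,\tag{2}$$
*where $x$ is a point, $E$ is a divisor, and $Z$ is supported on $T\times X$ with $\dim T\le3$.*

*Proof.* The cubic has a unirational parametrization of degree 2. Hence $2\Delta_X=2(X\times x)+Z_1$, where $Z_1$ is supported over a union of prime divisors $E_i$ of the first factor.

Over the generic point of $E_i$, the cycle $Z_1$ defines a 1-cycle $z_i$ on $X_{\mathbb C(E_i)}$. Put $E=\sum_i4\deg(z_i)E_i$. By Lemma 8 and the localization sequence, $12Z_1-E\times h^4$ is rationally equivalent to a cycle supported over a closed subset of dimension at most 3. ∎

## 4. Proof that $N(X)$ divides 24

We prove Theorem 1(1). Write $Z=\sum n_jZ_j$ with $Z_j$ irreducible. Let $\iota_j\colon T_j\to X$ be a resolution of the image of $Z_j$ in the first factor. Since $Z_j$ dominates this image, it lifts birationally to a cycle $\widetilde Z_j$ on $T_j\times X$.

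Let the transposes of the terms of (2) act on $H^5(X,\mathbb Z)$. The first two terms on the right act by zero. The term $Z_j$ acts as
$$H^5(X,\mathbb Z)\xrightarrow{\ \widetilde Z_j^{\,*}\ }H^{2\dim T_j-5}(T_j,\mathbb Z)\xrightarrow{\ \iota_{j*}\ }H^5(X,\mathbb Z).$$
This vanishes unless $\dim T_j=3$, so we keep only those indices. For them, $\widetilde Z_j^{\,*}$ defines a homomorphism $\rho_j\colon J\to\mathrm{Pic}^0(T_j)$, and
$$24\,\mathrm{id}_J=\sum_jn_j\,\iota_{j*}\circ\rho_j .$$

Let $\mathcal P_j$ be a Poincaré line bundle on $\mathrm{Pic}^0(T_j)\times T_j$, and set
$$\Gamma=\sum_jn_j\,(\mathrm{id}\times\iota_j)_*(\rho_j\times\mathrm{id})^*c_1(\mathcal P_j)\in\mathrm{CH}^3(J\times X).$$
Abel–Jacobi maps commute with push-forward, so $\Phi(\Gamma_t-\Gamma_0)=24t$. ∎

## 5. Proof that $N(X)$ is even

We deduce Theorem 1(2) from Theorem 2. Let $\mathcal U$ be the parameter space of smooth cubic fivefolds.

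Every $X\in\mathcal U$ satisfies (a) and (b). Indeed its cohomology is torsion-free, and the even part is generated by $1$, $h$, $h^2$, a plane, a line and a point. Moreover $h^{5,0}=h^{4,1}=0$.

The monodromy group on $H^5(X,\mathbb Z)$ has finite index in the symplectic group [3]. For very general $X$, a finite-index subgroup of it lies in the Hodge group. So (c) holds for very general $X$.

For $M$ odd, let $\mathcal U_M\subset\mathcal U$ be the set of cubics for which all the classes $M^k\theta^k/k!$ are algebraic. The relative Chow schemes of the family of intermediate Jacobians have countably many components, each proper over $\mathcal U$. Hence $\mathcal U_M$ is a countable union of Zariski closed subsets.

By Proposition 7, none of these subsets contains $X_0$. A very general $X$ therefore lies in no $\mathcal U_M$. By Theorem 2, no odd integer is realized on it. ∎

## 6. Proof of Theorem 2

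Let $\pi\colon J\times V\to J$ be the projection, and put $H=H^{2m+1}(V,\mathbb Z)$ and $g=\dim J$. The identification $H_1(J,\mathbb Z)=H$ gives a class
$$u\in H^1(J,\mathbb Z)\otimes H.$$
A cycle $\Gamma$ realizes $N$ exactly when its Künneth component in this group is $Nu$.

Choose a symplectic basis $a_i,b_i$ of $H$, and let $x_i,y_i$ be the dual basis of $H^1(J,\mathbb Z)$. Then
$$u=\sum_i(x_i\otimes a_i+y_i\otimes b_i),\qquad\theta=\pm\sum_ix_iy_i,$$
and consequently
$$u^2=\pm2\,\theta\otimes[\mathrm{pt}].\tag{3}$$

The plan is to lift $\Gamma$ to $K$-theory and take an exterior square, which removes the factor 2 in (3). We keep the notation $D$ and $\Lambda$ of §2.2, for $A=J$.

**Lemma 10.** *There is a class $U\in K_0(J\times V)$ with $\mathrm{ch}(U)=u\cdot\pi^*\varphi$, where $\varphi\in D$ has constant term $N$.*

*Proof.* Write $\Gamma=\sum n_j\Gamma_j$ with $\Gamma_j$ irreducible, and put $U_0=\sum n_j[\mathcal O_{\Gamma_j}]$. Then $\mathrm{ch}(U_0)$ is $[\Gamma]$ plus terms of higher degree. Decompose
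$$\mathrm{ch}(U_0)=\xi^++\xi^-,\qquad\xi^+\in H^{\mathrm{ev}}(J,\mathbb Q)\otimes H^{\mathrm{ev}}(V,\mathbb Q),\qquad\xi^-\in H^{\mathrm{odd}}(J,\mathbb Q)\otimes H .$$

*Removing $\xi^+$.* By (a), there are classes $E_i\in K_0(V)$ whose Chern characters have leading terms forming a basis of $H^{\mathrm{ev}}(V,\mathbb Z)$. Order them by degree. The integral matrix $\chi(E_i\otimes E_j)$ is then block anti-triangular, and its anti-diagonal blocks are unimodular by Poincaré duality. So there are integral combinations $E_i'$ of the $E_j$ with $\chi(E_j\otimes E_i')=\delta_{ij}$.

Write $\xi^+=\sum_i\eta_i\otimes\mathrm{ch}(E_i)$. The class $\xi^-$ has odd degree on $V$, so it does not contribute to the Grothendieck–Riemann–Roch formula for $\pi_*(U_0\otimes E_i')$. That formula therefore gives
$$\mathrm{ch}\,\pi_*(U_0\otimes E_i')=\eta_i .$$
Thus the class
$$U=U_0-\sum_i\pi_*(U_0\otimes E_i')\boxtimes E_i$$
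satisfies $\mathrm{ch}(U)=\xi^-$.

*Integrality of $\xi^-$.* By the Künneth formula, $\xi^-$ is the Chern character of an element of $K^1_{\mathrm{top}}(J)\otimes K^1_{\mathrm{top}}(V)$. The Chern character is integral on the first factor. By (b), the Chern character of an element of the second factor equals its leading term, so it is integral too. Hence $\xi^-\in H^{\mathrm{odd}}(J,\mathbb Z)\otimes H$.

*Shape of $\xi^-$.* The components of $\xi^-$ are Hodge classes, so by (c) they are invariant under $\mathrm{Sp}(H_{\mathbb Q})$. For $0\le k\le g-1$, the standard representation occurs exactly once in $\bigwedge^{2k+1}H_{\mathbb Q}^\vee$. The invariants in $H^{2k+1}(J,\mathbb Q)\otimes H$ therefore form a line.

The class $u\gamma_k$ lies on this line. It is indivisible, because the coefficient of $x_1x_2y_2\cdots x_{k+1}y_{k+1}\otimes a_1$ in it is $\pm1$. It follows that $\xi^-=u\cdot\sum_k\varphi_k\gamma_k$ with $\varphi_k\in\mathbb Z$. Comparing the components in $H^1(J)\otimes H$ gives $\varphi_0=N$. ∎

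*Proof of Theorem 2.* Take $U$ as in Lemma 10 and set $W=\pi_*(\lambda^2U)\in K_0(J)$. By Grothendieck–Riemann–Roch,
$$\mathrm{ch}(W)=\tfrac12\,\pi_*\Bigl(\bigl(\mathrm{ch}(U)^2-\mathrm{ch}(\psi^2U)\bigr)\cdot\mathrm{td}(V)\Bigr).$$
The class $\mathrm{ch}(\psi^2U)$ has odd degree on $V$, so it contributes nothing. By (3),
$$\mathrm{ch}(U)^2=\pm2\,\theta\varphi^2\otimes[\mathrm{pt}].$$
This has top degree on $V$, so only the constant term of $\mathrm{td}(V)$ contributes. Hence
$$\mathrm{ch}(W)=\pm\,\theta\varphi^2\in\Lambda .$$
The constant term of $\varphi^2$ is $N^2$, and Corollary 6 provides the integer $M$.

If $N=1$, then $M=1$. All the $\gamma_k$ are then algebraic, and they generate the integral Hodge classes of $J$. ∎
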